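\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\cF}{\mathcal F}

\title{Graphs of maximum spectral radius on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every closed surface we determine the unique $n$-vertex graph of maximum spectral radius that embeds in it, provided $n\ge C_0(\gamma+1)$, where $\gamma$ is the Euler genus and $C_0$ is an absolute constant. For the sphere this is a theorem of Tait and Tobin. Zhai, Fang and Lin recently solved the problem in which only $\gamma$ is prescribed, for fixed $\gamma$ and large $n$. We allow the genus to grow linearly with $n$, and we show that the Klein bottle and all orientable surfaces of genus at least three have extremal graphs different from theirs. The proof reduces the problem to an optimization over cubic graphs with a perfect $1$-factorization.
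\end{abstract}

\section{Introduction}

How large can the spectral radius of a graph be if the graph can be drawn on a given surface? Tait and Tobin \cite{TT} proved that on the sphere the maximum is attained, for large $n$, only by the join $K_2+P_{n-2}$. We answer the question for every closed surface, and we allow the genus to be proportional to the number of vertices. Write $\mathbb S_g$ for the orientable surface of Euler genus $2g$ and $\mathbb N_\gamma$ for the nonorientable surface of Euler genus $\gamma$.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. If $\Sigma$ is a closed surface of Euler genus $\gamma$ and $n\ge C_0(\gamma+1)$, then $K_2+H_\Sigma$ is the unique graph of maximum spectral radius among the $n$-vertex graphs that embed in $\Sigma$.
\end{theorem}

Here $H_\Sigma$ is the following graph on $n-2$ vertices. For the sphere it is a path. Otherwise it consists of a \emph{core} with two \emph{roots} $x,p$, and a pendant path, or \emph{tail}, at each root. The tail at $x$ has the same length as the tail at $p$, or is longer by one. For $2\le\gamma\le4$ the core is a graph on $\{1,\dots,5\}$ or $\{1,\dots,6\}$ together with at most two extra vertices:
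\begin{center}
\begin{tabular}{llll}
surface & graph & neighborhoods of extra vertices & $x,p$\\ \hline
torus & $K_5$ & none & $3,4$\\
Klein bottle & $K_5$ minus the edge $25$ & $\{2,3\}$ & $4,5$\\
$\mathbb N_3$ & $K_5$ & $\{1,2,3\}$, $\{1,3\}$ & $4,5$\\
$\mathbb N_4$, $\mathbb S_2$ & $K_6$ & $\{1,2\}$, $\{3,4\}$ & $5,6$
\end{tabular}
\end{center}

For $\gamma=1$ and $\gamma\ge5$ the core comes from a cubic graph $C_\Sigma$ on $2\gamma+2$ vertices. Join two vertices $a,a^*$ by three \emph{threads} $L_0,L_1,L_2$, and insert pieces one after another, working from $a$ towards $a^*$.
\begin{itemize}
\item A \emph{rung} on two threads puts a vertex on each and joins them.
\item A \emph{square} on two threads puts two vertices on each, and joins the first on either thread to the second on the other.
\item A \emph{claw} puts a vertex on each of the three threads and joins these to a fourth new vertex.
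\end{itemize}
For $\mathbb N_\gamma$, insert $\gamma$ rungs, on $L_1L_2,\ L_0L_1,\ L_2L_0,\ L_1L_2,\dots$ cyclically. For $\mathbb S_g$, insert a square on $L_1L_2$, a square on $L_0L_1$, and then $g-2$ claws. The core is the join of a new vertex $x$ with $C_\Sigma-a$, and $p$ is the neighbor of $a$ on $L_0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,v/.style={circle,fill,inner sep=1.5pt}]
\foreach \s in {0,10}{\begin{scope}[xshift=\s cm]
\draw (0,1)--(1,2)--(6,2)--(7,1)--(6,0)--(1,0)--(0,1)--(7,1);
\node[v,label=left:$a$] at (0,1){};\node[v,label=right:$a^*$] at (7,1){};
\end{scope}}
\draw (1,0)--(1,1) (2,1)--(2,2) (3,0)--(3,2) (4,0)--(4,1) (5,1)--(5,2);
\draw (11,0)--(12,1) (11,1)--(12,0) (13,1)--(14,2) (13,2)--(14,1);
\draw (15,0)--(15.8,1.4) (15,1)--(15.8,1.4) (15,2)--(15.8,1.4);
\foreach \i/\j in {1/0,1/1,2/1,2/2,3/0,3/2,4/0,4/1,5/1,5/2,11/0,11/1,12/0,12/1,13/1,13/2,14/1,14/2,15/0,15/1,15/2,15.8/1.4}{\node[v] at (\i,\j){};}
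\node[above] at (2,2){$p$};\node[above] at (13,2){$p$};
\end{tikzpicture}
\caption{The graphs $C_\Sigma$ for $\Sigma=\mathbb N_5$ and $\Sigma=\mathbb S_3$.}
\end{figure}

These cores have $2\gamma+2$ vertices, so the linear dependence on $\gamma$ in Theorem \ref{main} cannot be improved. We do not compute $C_0$.

The proof runs as follows. For a join $K_2+H$, the spectral radius is governed by a weighted count of the walks in $H$. We show that, apart from a few small surfaces, the best $H$ has a vertex of degree $2\gamma+2$. This makes the embedding rigid and encodes it by a cubic graph, which we determine one piece at a time. At the very end we show that an extremal graph must be such a join.

\subsection{History and motivation}

The planar case was conjectured by Boots and Royle \cite{BR} and by Cao and Vince \cite{CV}. After the proof for large $n$ in \cite{TT}, Liu, Ning and Wang \cite{LNW} settled it for all $n\ge9$. On other surfaces, bounds of Hong \cite{Hong} were improved by Ellingham and Zha \cite{EZ} to $2+\sqrt{2n+8\gamma-6}$.

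The closest earlier work is by Zhai, Fang and Lin \cite{ZFL}, who maximize over all graphs that embed in \emph{some} surface of Euler genus $\gamma$. For $n\ge50(300+180\gamma+24\gamma^2)^2$ they show that an extremal graph is $K_2+P_{n-2}$ with $3\gamma$ edges added. For fixed $\gamma$ and sufficiently large $n$ they identify it. In our notation it is $K_2+H_\Sigma$, where $\Sigma$ is the torus if $\gamma=2$ and $\Sigma=\mathbb N_\gamma$ otherwise. Thus the torus and nonorientable cores above, apart from that of the Klein bottle, were first found in \cite{ZFL}.

Theorem \ref{main} goes further in two ways. First, it gives the exact extremal graph as soon as $n$ is linear in $\gamma$, a range in which even the coarse structure was not known. Second, it treats each surface separately. For the Klein bottle and for $\mathbb S_g$ with $g\ge3$ the answer is new even when the surface is fixed. Our proof does not use the results of \cite{ZFL}.

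Several tools are borrowed. Comparing joins by counting walks is a method of Zhang \cite{Zhang}, and walk counts are also used in \cite{ZFL}. Lemma \ref{tails} is an analogue of the grafting lemma of Li and Feng \cite{LF}. The cubic graphs in Section \ref{embed} were studied by Kotzig \cite{Kot}, and their correspondence with surfaces is familiar from crystallization theory \cite{FGG}. Lemma \ref{two} adapts the eigenvector argument of \cite{TT}.

\subsection{Notation and preliminaries}

We write $\lambda_1$ for the spectral radius, $d_v$ for the degree of $v$, $N(v)$ for its neighborhood, and $e(S)$ for the number of edges inside $S$. Asymptotic notation refers to an arbitrary sequence of pairs $(\Sigma,n)$ with $n/(\gamma+1)\to\infty$. It suffices to prove Theorem \ref{main} for all but finitely many terms of each such sequence. Passing to a subsequence, we may assume that either $\Sigma$ is fixed or $\gamma\to\infty$. Implied constants are absolute, except in Section \ref{fixed}.

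By Euler's formula \cite{MT}, a simple graph on $m\ge3$ vertices embedded in $\Sigma$ has at most $3(m-2+\gamma)$ edges, and at most $2(m-2+\gamma)$ if it is bipartite. If equality holds, all faces are discs with boundary length $3$, respectively $4$.

Call a graph $H$ on $n-2$ vertices \emph{admissible} if $K_2+H$ embeds in $\Sigma$. The vertices of the $K_2$ are called $u$ and $w$. Let $A$ be the adjacency matrix of $H$ and put $\eps_v=d_v-2$, with degrees taken in $H$. Apply the Euler bounds to $K_2+H$ and to the edges leaving $S\cup\{u,w\}$. We get, for some integer $k\ge0$ and all $S\subseteq V(H)$,
\begin{equation}\label{euler}
\one^t\eps=6\gamma-2-2k,\qquad \sum_{v\in S}\eps_v\le2\gamma+2e(S).
\end{equation}
Here $k=0$ means that $K_2+H$ triangulates $\Sigma$.

\begin{lemma}\label{sample}
Let $\mu$ be an integer function on the vertices of a graph. Suppose that $d_v\le\mu_v+3$ for all $v$, and $\sum_{v\in S}\mu_v\le j+2e(S)$ for all $S$. Then $\max\mu_v\le j$ and $M:=\sum_v\max(\mu_v,0)\le16j$.
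\end{lemma}
\begin{proof}
For the first claim take $|S|=1$. For the second, put each vertex with $\mu_v\ge1$ in $S$ independently with probability $1/8$. These vertices have $d_v\le4\mu_v$, so taking expectations gives $M/8\le j+4M/64$.
\end{proof}

Thus $\eps_v\le2\gamma$, the positive entries of $\eps$ sum to at most $32\gamma$, and $\|\eps\|_1=O(\gamma+k+1)$. Only $O(\gamma)$ edges meet a vertex of degree at least $3$, so $\lambda_1(H)\le2+O(\sqrt\gamma)$.

Fix a number $\tau=\Theta(n^{-1/2})$, which will eventually be the reciprocal of the maximum spectral radius. Then $\tau\to0$ and $\gamma\tau^2\to0$. Put
\[
R=(I-\tau A)^{-1}=\sum_{i\ge0}\tau^iA^i,\qquad \by=R\one,\qquad F(H)=\one^tR\one .
\]
We have $\|R-I\|=o(1)$, so $R$ is positive definite. Adding an edge increases $F$. Call an admissible graph \emph{optimal} if it maximizes $F$. Most of the paper is devoted to the next statement.

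\begin{theorem}\label{opt}
The graph $H_\Sigma$ is admissible, and it is the only optimal graph.
\end{theorem}

Our basic tool is an exact formula for the error made by a trial vector. For any $\bz$, put $\br=\one-(I-\tau A)\bz$. Then $\by=\bz+R\br$, and therefore
\begin{equation}\label{key}
F(H)=\one^t\bz+\br^t\bz+\br^tR\br .
\end{equation}

\subsection{Applying \eqref{key}}

Two choices of $\bz$ will be used repeatedly. With $b=1/(1-2\tau)$ and $\bz=b\one$ we have $\br=\tau b\eps$, so
\begin{equation}\label{flat}
F(H)=b(n-2)+\tau b^2\left(6\gamma-2-2k+\tau\,\eps^tR\eps\right).
\end{equation}
Next, let $H'$ be an admissible graph on the same vertices as $H$, with adjacency matrix $A'$. Applying \eqref{key} to $H'$ with $\bz=\by$ shows that $F(H')>F(H)$ whenever $\by^t(A'-A)\by\ge0$ and $(A'-A)\by\ne0$. This settles the lengths of the tails.

\begin{lemma}\label{tails}
Let $H$ be optimal, with tails of lengths $s,t\ge1$ at $x,p$. Suppose that all other positive lengths with the same sum give admissible graphs, and that $\by_x\ge\by_p\ge\by_v$ for every non-root vertex $v$ of a tail. Then $s-t\in\{0,1\}$.
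\end{lemma}
\begin{proof}
Write the tails as $x_0\dots x_s$ and $p_0\dots p_t$, with $x_s=x$ and $p_t=p$. Suppose that $t\ge s+1$. We claim that $\by_{x_i}<\by_{p_{i+1}}$ for $0\le i\le s$. If this fails for $i=0$, moving the leaf $p_0$ from $p_1$ to $x_0$ increases $F$. If it holds for $i$ and fails for $i+1$, replace the edges $x_ix_{i+1}$ and $p_{i+1}p_{i+2}$ by $x_ip_{i+2}$ and $p_{i+1}x_{i+1}$. This changes $\by^tA\by$ by $2(\by_{p_{i+1}}-\by_{x_i})(\by_{x_{i+1}}-\by_{p_{i+2}})\ge0$, and again $F$ increases. The claim gives $\by_x<\by_{p_{s+1}}$, a contradiction. If $s\ge t+2$, the same argument gives $\by_p<\by_{x_{t+1}}$, which is also a contradiction.
\end{proof}

\subsection{Outline of the paper}
Section \ref{embed} constructs the embeddings. Sections \ref{fixed} and \ref{growing} find a vertex of degree $2\gamma+2$ in an optimal graph, or else identify the graph outright. Sections \ref{fans} and \ref{cubic} complete the proof of Theorem \ref{opt}, and Section \ref{final} deduces Theorem \ref{main}.

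\section{Embeddings from cubic graphs}\label{embed}

A \emph{Kotzig graph} is a cubic multigraph with a proper edge coloring by $1,2,3$ in which any two colors form a Hamilton cycle. In this section we show that these graphs describe the admissible graphs with a vertex of degree $2\gamma+2$, and that $H_\Sigma$ is admissible.

Each of the three Hamilton cycles crosses any edge cut at least twice. Hence every cut has at least three edges, and a Kotzig graph on more than two vertices is simple. A cut of size three uses each color once, and contracting either side gives a Kotzig graph. Conversely, delete a vertex from each of two Kotzig graphs and match up the loose edges in any way. After permuting colors on one side, the result is a Kotzig graph. Both operations preserve bipartiteness: for contraction, counting edges modulo $3$ shows that the ends of the cut edges on one side lie in the same class.

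Say that a Kotzig graph \emph{fits} $\Sigma$ if it has $2\gamma+2$ vertices and is bipartite exactly when $\Sigma$ is orientable. Given a Kotzig graph $C$, take three \emph{hubs} $h_1=x$, $h_2=u$, $h_3=w$. For each edge $vv'$ of color $i$ take a quadrilateral $vh_jv'h_l$, where $\{i,j,l\}=\{1,2,3\}$, and glue these quadrilaterals along equally named edges.

\begin{lemma}\label{quad}
If $C$ fits $\Sigma$, the result is an embedding of $K_{3,2\gamma+2}$ in $\Sigma$. Every embedding of $K_{3,2\gamma+2}$ in $\Sigma$ arises in this way.
\end{lemma}
\begin{proof}
The quadrilaterals close up around each vertex of $C$. They form a single disc around $h_j$ exactly when the two colors other than $j$ form a Hamilton cycle. So we obtain a closed surface, of Euler characteristic $(2\gamma+5)-(6\gamma+6)+(3\gamma+3)=2-\gamma$. An orientation amounts to a cyclic order of the hubs at each vertex of $C$ that is reversed along every edge, and so one exists exactly when $C$ is bipartite. Conversely, $K_{3,2\gamma+2}$ attains the bipartite Euler bound, so in any embedding its faces are quadrilaterals. Each non-hub vertex lies in one face for each pair of hubs, and this defines $C$.
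\end{proof}

Since orientable surfaces have even Euler genus, we recover the known fact that a bipartite Kotzig graph has order $2$ modulo $4$.

Let $\gamma\ge1$ and let $C$ fit $\Sigma$. A \emph{fan graph} of $C$ is a graph on $n-2$ vertices formed as follows. Choose an edge $e_i$ of each color $i$ and delete all three. Attach a pendant path, possibly of length zero, at each end of $e_1$. Subdivide the other edges of color $1$ any number of times. Finally join a new vertex $x$ to all of $V(C)$.

\begin{lemma}\label{fan}
Fan graphs are admissible. Every admissible graph with a vertex $x$ of degree $2\gamma+2$ is a spanning subgraph of a fan graph.
\end{lemma}
\begin{proof}
In the embedding of Lemma \ref{quad}, draw the three edges between hubs in the faces of $e_1,e_2,e_3$, and draw every other edge of $C$ as a diagonal of its face. The subdividing vertices and pendant paths then lie in faces of color $1$, where they can be joined to $u$ and $w$.

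Conversely, $u,w,x$ and the neighbors of $x$ in $H$ carry a copy of $K_{3,2\gamma+2}$, whose embedding comes from some $C$. Every other vertex $v$ is adjacent to $u$ and $w$, so lies in a face of color $1$. Within such a face the paths $uvw$ are linearly ordered, and an edge of $H$ can only join consecutive vertices. The edge $uw$ separates one consecutive pair. A face of color $2$ or $3$ holds at most one diagonal, and two of these faces are taken by $xw$ and $xu$.
\end{proof}

\begin{lemma}\label{exist}
The graph $H_\Sigma$ is admissible, with $k=0$, and remains so if vertices are moved from one tail to the other.
\end{lemma}
\begin{proof}
The sphere is clear. Let $\gamma=1$ or $\gamma\ge5$. Inserting a rung next to $a$ replaces $a$ by $K_4$ minus a vertex. Inserting a square or a claw there replaces $a$ by $K_{3,3}$ minus a vertex. Since $K_4$ and $K_{3,3}$ are Kotzig graphs, $C_\Sigma$ fits $\Sigma$. The graph $H_\Sigma$ is a fan graph of $C_\Sigma$ in which $e_1=ap$ and $e_2,e_3$ are the other edges at $a$. The vertex $a$ becomes the first vertex of the tail at $x$.

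Let $2\le\gamma\le4$. Color a hexagon $c_1\dots c_6$ alternately with $2$ and $3$, and add in color $1$ one of the matchings
\[
M_1=\{c_1c_4,c_2c_5,c_3c_6\},\qquad M_2=\{c_1c_3,c_2c_5,c_4c_6\}.
\]
We obtain Kotzig graphs that fit the torus and the Klein bottle respectively. Draw the hexagon in the corresponding embedding and cut out the disc it bounds around $x$. Fill the hole as follows.
\begin{itemize}
\item For $\gamma=2$, use the disc with triangles $123,234,345,451'$ and boundary $3,1,2,4,1',5$. Take $M_1$ for the torus and $M_2$ for the Klein bottle.
\item For $\mathbb N_3$, use the M\"obius band with triangles $123,234,345,451,512,136$ and boundary $1,6,3,5,2,4$. Take $M_2$.
\item For $\gamma=4$, use the triangulation of the torus by $K_7$ with the six faces at one vertex removed. Take $M_1$ for $\mathbb S_2$ and $M_2$ for $\mathbb N_4$.
\end{itemize}
Three faces of color $1$ remain. Put $uw$ and the two tails in one of them, and a path of length one or two across each of the others, as the core requires. For $\gamma=2$ one of these paths is the edge $11'$, which we then contract. In each case counting edges gives $k=0$.
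\end{proof}

\section{Surfaces of fixed genus}\label{fixed}

Throughout this section $\Sigma$ is fixed and $H$ is optimal. We first show that $K_2+H$ is a triangulation. We then translate the degrees of $H$ into a problem on triple systems (Lemma \ref{triples}), whose solution gives Proposition \ref{small}.

We have $0\le\eps^tR\eps=O(k+1)$, so comparison with $H_\Sigma$ in \eqref{flat} gives $k=0$. The numbers $J_i=\eps^tA^i\eps$ are integers, and when $k=0$ we have $\eps^tR\eps=J_0+J_1\tau+J_2\tau^2+O(\tau^3)$ with $J_0,J_1,J_2$ bounded. Hence $H$ maximizes $(J_0,J_1,J_2)$ lexicographically among admissible graphs with $k=0$. The cycle formed by the neighbors of $u$ shows that $H$ has a spanning path. If $\gamma=0$, then $H$ has $n-3$ edges and is this path. Assume from now on that $\gamma\ge1$.

Let $\cF$ be the set of faces containing neither $u$ nor $w$, and let $\phi_v$ count those containing $v$. The two vertices that form a face with $uw$ are called \emph{ends}. An end lies in three faces outside $\cF$, and any other vertex of $H$ lies in four. So $\phi_v=\eps_v+1$ at the ends and $\phi_v=\eps_v$ elsewhere. It follows that $|\cF|=2\gamma$ and
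\begin{equation}\label{J0}
J_0\le Q+2,\qquad\text{where } Q=\sum_v\phi_v^2,
\end{equation}
with equality exactly when $\phi=0$ at both ends. The \emph{link} of $v$ is the graph of pairs that form a member of $\cF$ with $v$. It is a disjoint union of paths, since it lies in the cycle around $v$ and avoids $u$.

\begin{lemma}\label{triples}
Consider a family of $m$ triples, with $m$ even, in which every link is a disjoint union of paths. If $m=4,6,8$, then $Q\le30,60,96$ respectively. If $m=2$ or $m\ge10$, then $Q\le m^2+4m-2$, and equality requires a vertex lying in all the triples.
\end{lemma}
\begin{proof}
First let $m\ge1$ be arbitrary. Suppose that the triples cover $V$ vertices, that $\beta$ pairs of vertices lie in exactly one triple, and that $\delta$ pairs of triples are disjoint. No pair lies in three triples, so $(3m-\beta)/2$ pairs of triples meet in two points. Also $\beta$ is the total number of components of all links, and a link has at most $V-2$ edges. Since $Q=\sum_{T,T'}|T\cap T'|$, we get
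\begin{equation}\label{count}
Q=m^2+5m-\beta-2\delta,\qquad\beta\ge V,\qquad3m\le V(V-2).
\end{equation}
As $\beta\equiv m\pmod2$, this settles $m=2,4,6$.

Let $m\ge8$ be even, and let $x$ have maximum degree $\phi_x=\Delta$. Suppose that the $m'=m-\Delta$ triples avoiding $x$ cover $V'$ vertices, with degrees $\phi'_v$. Let $\ell_v\le2$ be the degree of $v$ in the link of $x$. Then $\sum\ell_v^2\le4\Delta-2$, and at most $\Delta-1$ vertices have $\ell_v=2$. Put $\theta=\sum(2-\ell_v)\phi'_v$. Expanding $Q=\Delta^2+\sum(\ell_v+\phi'_v)^2$ and applying \eqref{count} to the $m'$ triples gives
\begin{equation}\label{master}
Q-(m^2+4m-2)\le(13-2\Delta)m'-V'-2\theta .
\end{equation}
The right side is zero if $m'=0$, and negative if $m'>0$ and $\Delta\ge7$. It is also negative if $\Delta=6$. Indeed, for $m'=2,4$ we have $V'>m'$. For $m'=6$ we have $V'\ge6$ and $\theta\ge1$. For $m'\ge8$ we use $\theta\ge3m'-20$, which holds because $\phi'_v\le4$ when $\ell_v=2$.

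If $\Delta\le5$, the bound $Q\le3m\Delta$ suffices unless $\Delta=5$ and $m\in\{8,10\}$. For $m=8$ we have $V'\ge5$ and $\theta\ge1$, and \eqref{master} gives $Q\le96$. For $m=10$, suppose that $Q\ge138$. Then $\sum\phi_v=30$ and $\sum\phi_v(5-\phi_v)\le12$, so the degrees are $5^6$, or $5^5,4,1$, or $5^5,3,2$. A vertex of degree $5$ has at least six vertices in its link, which rules out the first case. In the other two, the last vertex would share a triple with all five vertices of degree $5$. But its link has at most four vertices.
\end{proof}

\begin{proposition}\label{small}
If $2\le\gamma\le4$, then $H=H_\Sigma$. If $\gamma=1$ or $\gamma\ge5$, then $H$ has a vertex of degree $2\gamma+2$.
\end{proposition}
\begin{proof}
For $H_\Sigma$ we have $J_0=32,62,98$ when $\gamma=2,3,4$, and $J_0=4\gamma^2+8\gamma$ otherwise. So equality holds in \eqref{J0} and in Lemma \ref{triples}. This proves the second statement.

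Let $2\le\gamma\le4$ and $S=\{v:\phi_v>0\}$. Consider the edges of $H$ that lie in no member of $\cF$. They all lie on the spanning path around $u$. Inspecting the cycle around each vertex shows that they form two tails, leading from $S$ to the ends, and some \emph{bridges}, which are paths meeting $S$ exactly in their endpoints. A vertex of $S$ starts one bridge or tail if its link is connected, and none otherwise.

Now $J_1/2$ is the sum of $\phi_v\phi_{v'}$ over the edges of $H[S]$, less $\phi_v$ for each tail of length one at $v$. Once $H[S]$ and $\phi$ are known and no tail has length one, $J_2/2$ is a constant, plus $\phi_v\phi_{v'}$ for each bridge of length two from $v$ to $v'$, less $\phi_v$ for each tail of length two at $v$.

\emph{Case $\gamma=2$.} Equality in \eqref{count} gives $\beta=6$ and $\delta=0$. Three triples cannot pairwise share two points, as some link would contain a triangle. So the four triples are glued in a tree pattern, and form a triangulated hexagon, possibly with vertices identified. Two vertices in the star of a common vertex cannot be identified. This leaves three possibilities.

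If the three diagonals share a vertex, the edges of $\cF$ contribute $44$ to $J_1/2$, and the two bridges at most $4$ each. If the diagonals form a triangle, the contributions are $45$ and at most $3$ each. Both totals are below the value $53$ or $57$ of $H_\Sigma$. So the diagonals form a zigzag, and $\delta=0$ forces $\cF=\{123,234,345,451\}$. Its edges form $K_5$ minus the edge $25$ and contribute $53$. The vertices $2,3,4,5$ carry one bridge and two tails.

On the torus, $J_1$ forces the bridge to be the edge $25$. On the Klein bottle, the bridge joins neither $2$ to $5$ nor $3$ to $4$. Otherwise we could redraw the discs bounded by $u2w5$ and $u3w4$ with the single edges $25$ and $uw$. This would embed $K_7$ in the Klein bottle, which is impossible by Franklin's theorem \cite{Fr}. The four remaining choices give isomorphic graphs, and $J_2$ forces the bridge to have length two.

\emph{Case $\gamma=3$.} Equality in \eqref{count} gives $\beta=V=6$. So all links are connected, and the edges of $\cF$ form a graph with degrees $\phi_v+1$. From $\sum\phi_v=18$, $Q=60$ and $\phi_v\le4$, the sequence $\phi$ is $4,4,4,2,2,2$ or $4,4,3,3,3,1$. In the first case the graph is $K_3+\overline{K_3}$ and $J_1/2\le120+4$. In the second it is $K_2+(K_3\cup K_1)$ and $J_1/2\le123+3$. The graph $H_\Sigma$ attains $126$. So the second case holds, and the vertex with $\phi=1$ is joined to a vertex with $\phi=3$. By $J_2$, the other bridge has length two and joins the vertices with $\phi=4$.

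\emph{Case $\gamma=4$.} We have $J_1\le(\sum\phi_v)^2-Q$, and $H_\Sigma$ attains this value, so $H[S]$ is complete. Since $K_9$ violates the Euler bound, $|S|\le6$. Hence $H[S]=K_6$, with $\phi=4$ on $S$ and all links connected. By $J_2$, both bridges have length two.

In every case $H$ has the stated core. As $\by_v=1+d_v\tau+O(\tau^2)$, Lemma \ref{tails} gives the stated tails. Here the roots may be exchanged by symmetry, except on the Klein bottle, where $d_x>d_p$.
\end{proof}

\section{Surfaces of growing genus}\label{growing}

When $\gamma$ is large compared with $1/\tau$, the terms of the walk series no longer decrease, and the method of Section \ref{fixed} fails. We use instead a trial vector adapted to a vertex of large degree.

Let $H$ be admissible, and let $x$ have degree $d=2\gamma+2-j$. Put $\psi_x=0$, $\psi_v=\eps_v-2$ for $v\in N(x)$, and $\psi_v=\eps_v$ otherwise. Let
\[
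c=\frac{1+\tau}{1-3\tau-\tau^2d},\qquad\kappa=c-b .
\]
Then $\kappa=O(\tau+\gamma\tau^2)=o(1)$. Also $\kappa>2\tau c$, because $(1+\tau)(1-2\tau)^2>1-3\tau$. Define $\bz_x=1+\tau dc$, $\bz_v=c$ on $N(x)$, and $\bz_v=b$ elsewhere. Call an edge of $H-x$ \emph{crossing} if exactly one of its ends is in $N(x)$, and let $e^*$ count these edges. Let $|\chi_v|$ be the number of crossing edges at $v$, with $\chi_v\le0$ on $N(x)$ and $\chi_v\ge0$ elsewhere. Put $\pi_v=\bz_v\psi_v$. Direct substitution gives $\br=\tau(\pi+\kappa\chi)$, so \eqref{key} becomes
\begin{equation}\label{peak}
F(H)=f(d)+\tau\sum_v\bz_v^2\psi_v-\tau\kappa^2e^*+\br^tR\br,
\end{equation}
where $f(d)=1+(1+\tau)dc+(n-3-d)b$. Regarding $c$ as a function of $d$, we have
\begin{equation}\label{fprime}
f'(d)=(1-3\tau)c^2-b .
\end{equation}

\begin{proposition}\label{large}
If $\gamma\to\infty$, then an optimal graph has a vertex of degree $2\gamma+2$.
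\end{proposition}
\begin{proof}
Let $x$ have maximum degree in an optimal graph $H$. We first show that $j=o(\gamma)$. The set $S=\{v:\eps_v>\gamma^{2/3}\}$ has size $O(\gamma^{1/3})$, so $\sum_S\eps_v\le2\gamma+o(\gamma)$ by \eqref{euler}. Therefore
\[
\|\eps\|^2\le2\gamma(2\gamma-j)+o(\gamma^2)+O(k).
\]
The graph $H_\Sigma$ has $k=0$ and $\|\eps\|^2\ge4\gamma^2$. Comparing the two in \eqref{flat}, with $\|R-I\|=o(1)$, gives $j=o(\gamma)$.

Applying \eqref{euler} to $S\cup\{x\}$ gives $\sum_S\psi_v\le j+2e(S)$ for every $S\subseteq V(H-x)$. Degrees in $H-x$ are at most $\psi_v+3$, so Lemma \ref{sample} applies to $\psi$. Since $\psi_v\ge-3$ and $\sum\psi_v=3j-6-2k$, we obtain
\[
\|\psi\|_1=O(j+k+1),\qquad\|\psi\|^2=O(j^2+k+1).
\]
From $|\chi_v|\le\psi_v+3$ we get $\|\chi\|^2=O(e^*+\|\psi\|^2)$. Thus $\br^tR\br=O(\tau^2)(j^2+k+1+\kappa^2e^*)$. For $v\ne x$ we have $\bz_v^2=1+O(\kappa)$, and $\kappa=o(\gamma\tau)$. In \eqref{peak} the terms involving $k$ or $e^*$ now have nonpositive total, and so
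\[
F(H)\le f(d)+(3j-6)\tau+o(\gamma\tau^2)(j+1).
\]
Since $c\ge1+4\tau+\tau^2d$, equation \eqref{fprime} gives $f'\ge3\tau+3\gamma\tau^2$ on $[d,2\gamma+2]$. Hence
\[
F(H)\le f(2\gamma+2)-6\tau-3j\gamma\tau^2+o(\gamma\tau^2)(j+1).
\]
For $H_\Sigma$ we have $j=k=0$ and $e^*=2$, so \eqref{peak} gives $F(H_\Sigma)\ge f(2\gamma+2)-6\tau-o(\gamma\tau^2)$. It follows that $j=0$.
\end{proof}

\section{Optimal fan graphs}\label{fans}

In this section and the next, $\gamma=1$ or $\gamma\ge5$, and $H$ is optimal. By Lemma \ref{fan} and Propositions \ref{small} and \ref{large}, $H$ is a fan graph of some $C$ that fits $\Sigma$. We determine how $H$ is built from $C$ (Lemma \ref{standard}), and then isolate the dependence of $F$ on $C$ (Lemma \ref{reduce}). We keep the notation of Section \ref{growing}, with $d=2\gamma+2$.

\begin{lemma}\label{standard}
The edges $e_1,e_2,e_3$ share a vertex $a$, and no edge is subdivided. If $e_1=ap$, then $H$ is the join of $x$ and $C-a$ with tails at $x$ and $p$ as in $H_\Sigma$.
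\end{lemma}
\begin{proof}
Consider any fan graph, with $s_0$ subdivided edges and $t_0$ pendant paths of length zero. Then $e^*=2-t_0+2s_0$. The vector $-\psi$ is the sum of the indicator vectors of $e_2$, of $e_3$, and of the two free ends of the pendant paths. Write
\[
\br^tR\br=\|\br\|^2+\tau\br^tA\br+\tau^2(A\br)^tR(A\br).
\]
Since $\br_x=0$ and $H-x$ has maximum degree $3$, we have $\|A\br\|^2=O(\|\br\|_1^2)=O(\tau^2)(1+\kappa^2s_0^2)$. Also $\|\chi\|^2=4-2t_0+O(s_0)$ and $s_0\tau^2=o(1)$. Using $c^2-b^2-\kappa^2=2b\kappa$, we can rewrite \eqref{peak} as
\begin{multline}\label{fine}
F=K-2b\kappa\tau t_0-2\kappa^2\tau s_0+\tau^2\left(\|\pi\|^2+2\kappa\pi^t\chi+(4-2t_0)\kappa^2+\tau\pi^tA\pi\right)\\
+O(\tau^3\kappa+\tau^2\kappa^2s_0),
\end{multline}
where $K$ is the same for all fan graphs.

As $\kappa>2\tau$, this gives $F\le K+\tau^2(\|\psi\|^2-4t_0+o(1))$, while $F(H_\Sigma)=K+\tau^2(8+o(1))$. Because $C$ is simple, $\|\psi\|^2-4t_0\ge8$ holds only if $e_2$ and $e_3$ share a vertex $a$ and any pendant path of length zero is at $a$. So $H$ has these properties. Let $ap$ be the edge of color $1$ at $a$.

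Now fix $C$, $a$ and $t_0\in\{0,1\}$. Call an edge of color $1$ \emph{broken} if it is $e_1$ or is subdivided, and put $\sigma_v=\kappa+\tau\pi_v$ for $v\in V(C)$. Collecting the terms of \eqref{fine} edge by edge gives
\[
F=K'-2\tau\sum_{vv'\text{ broken}}\sigma_v\sigma_{v'}-2b\tau^2\sum_v\sigma_v+O(\tau^3\kappa+\tau^2\kappa^2s_0).
\]
Here $K'$ depends only on $C,a,t_0$. The second sum is over the vertices that carry a pendant path of length one, and its terms are positive.

A broken edge other than $ap$ has $\sigma_v\sigma_{v'}\ge(\kappa-\tau c)^2\ge\kappa^2/4$. If $t_0=1$, then $ap$ is always broken. If $t_0=0$, then $\sigma_a\sigma_p=(\kappa-\tau c)^2-\tau^2c^2$. Compare $H$ with the fan graph in which only $ap$ is broken and no pendant path has length one. If $s_0\ge1$, then $H$ loses at least $\tau\kappa^2s_0/2$. If $s_0=0$ and $e_1\ne ap$, it loses at least $2\tau^3$. Either loss exceeds the error term. So only $ap$ is broken.

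We now have $\|\by-\bz\|=\|R\br\|=O(\tau)$, so $\by_v=1+O(\kappa)$ for $v\ne x$. The equation $\by=\one+\tau A\by$ gives
\begin{equation}\label{yx}
\by_x=1+(2\gamma+2)(1+o(1))\tau,\qquad\by_p=1+\tau\by_x+3\tau+O(\tau\kappa).
\end{equation}
It also bounds every non-root entry on a tail by $1+\tau\by_x+(1+o(1))\tau$. For $\gamma\ge5$ we have $\by_x>\by_p$, and for $\gamma=1$ the roots are interchangeable. Lemma \ref{tails} finishes the proof.
\end{proof}

If $\gamma=1$, then $C=K_4$ and we are done. Let $\gamma\ge5$. Write $D=C-a$, and let $p,q,q'$ be the neighbors of $a$ in $C$.

\begin{lemma}\label{reduce}
There is a number $\omega=2\tau+(2+o(1))\gamma\tau^2$ with the following property. Let $\xi$ equal $\omega$ at $p$, equal $1$ at $q$ and $q'$, and vanish elsewhere. Then $D$ maximizes
\[
\Phi(D)=\xi^t(I-\tau A_D)^{-1}\xi
\]
among all graphs obtained by deleting a vertex with neighbors $p,q,q'$ from a Kotzig graph that fits $\Sigma$.
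\end{lemma}
\begin{proof}
Let $p'$ be the neighbor of $p$ on its tail. Put $\hat c=(1+\tau\by_x)/(1-3\tau)$ and $\omega=1-\by_{p'}/\hat c$. By \eqref{yx},
\[
\hat c=1+4\tau+(2\gamma+14)\tau^2+o(\gamma\tau^2),\qquad\by_{p'}=1+2\tau+6\tau^2+o(\gamma\tau^2),
\]
which gives the estimate for $\omega$.

Replacing $D$ by a competitor $D'$ gives an admissible graph $H'$. The value $F(H')$ is the maximum of $2\cdot\one^t\mathbf g-\mathbf g^t(I-\tau A')\mathbf g$ over all vectors $\mathbf g$. Restrict to vectors that agree with $\by$ outside $V(D)$, which loses nothing when $D'=D$. The restricted maximum is a constant plus $\mathbf h^t(I-\tau A_{D'})^{-1}\mathbf h$, where
\[
\mathbf h=(1+\tau\by_x)\one+\tau\by_{p'}\one_{\{p\}}=\hat c\left((I-\tau A_{D'})\one-\tau\xi\right).
\]
Expanding, this is a constant plus $\hat c^2\tau^2\Phi(D')$.
\end{proof}

\section{Optimal Kotzig graphs}\label{cubic}

We determine a maximizer of $\Phi$ one piece at a time, starting from $a$. The number of steps is unbounded, so we need inequalities that reproduce themselves at each step. All graphs here have maximum degree $3$, and so all error terms are uniform. Note that $\omega=o(1)$ and $\omega\ge2\tau+\gamma\tau^2$.

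The threads $L_0,L_1,L_2$ start with the edges $ap,aq,aq'$. At a given stage, $X$ is the vertex set of the pieces found so far, initially empty, and $Y=D-X$. The three threads enter $Y$ at \emph{terminals} $t_1,t_2,t_3$, numbered as convenient. By Section \ref{embed}, joining a new vertex to the terminals turns $Y$ into a Kotzig graph. So the terminals are distinct if $|Y|>1$. We may replace $Y$ by any other graph of this kind and order, bipartite in the orientable case, and attach it in any way.

Give a walk of length $\ell$ starting at $v$ the weight $\xi_v\tau^\ell$. Let $\eta_i$ be the total weight of the walks that end at $t_i$ and have all earlier vertices in $X$. It depends only on $X$. Splitting each walk at its first and last visits to $Y$ gives
\begin{equation}\label{split}
\Phi(D)=\mathrm{const}+\sum_{i,j}\eta_i\eta_jW_{ij},\qquad W_{ij}=\left((I-\tau A_D)^{-1}\right)_{t_it_j},
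\end{equation}
where ``const'' always denotes a quantity independent of $Y$. Let $c_{ij}$ be the number of common neighbors of $t_i$ and $t_j$. They all lie in $Y$, since no vertex of $X$ is on two threads.

\begin{lemma}\label{rungs}
Among all Kotzig graphs on $2\gamma+2$ vertices, $\Phi$ is maximized only by $C_{\mathbb N_\gamma}$.
\end{lemma}
\begin{proof}
If $|Y|=3$, then $Y$ is a triangle, which is a rung followed by $a^*$. Let $|Y|\ge5$. The terminals span at most one edge, since otherwise at most two edges would leave the rest of $Y$. If $\eta_1\ge\eta_2\ge\eta_3$ and $\eta_2\ge\tau\eta_1$, then \eqref{split} gives
\begin{equation}\label{first}
\Phi=\mathrm{const}+2\tau\sum_{i<j,\ t_i\sim t_j}\eta_i\eta_j+O(\tau^2\eta_1\eta_2).
\end{equation}
So in a maximizer $Y$ begins with a rung $t_it_j$, and $\eta_i\eta_j\ge(1-O(\tau))\eta_1\eta_2$.

Initially $\eta=(1,1,\omega)$, so the first rung is on $L_1L_2$. Next, on $L_0,L_1,L_2$ we have $\eta=(\omega,\tau',\tau')$ with $\tau'=\tau/(1-\tau)$. So the second rung involves $L_0$, and by symmetry it is on $L_0L_1$. This second state satisfies
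\begin{equation}\label{cone}
\eta_1-\eta_2\ge\tfrac14\eta_3,\qquad\eta_2\ge\eta_3,\qquad\eta_3-\tau\eta_1\ge\tfrac34\tau\eta_2 .
\end{equation}

Suppose that \eqref{cone} holds and the next rung is $t_1t_2$. List the threads afterwards in the order $3,1,2$. The new weights are
\[
\hat\eta_1=\eta_3+O(\tau^3\eta_1),\quad\hat\eta_2=\tau\eta_1+\tau^2\eta_2+O(\tau^3\eta_1),\quad\hat\eta_3=\tau\eta_2+\tau^2\eta_1+O(\tau^3\eta_1).
\]
Since $\tau\eta_1\le\eta_3\le\eta_2$, we have $\hat\eta_3\le(2+O(\tau))\tau\eta_2$, and
\begin{align*}
\hat\eta_1-\hat\eta_2&\ge(\tfrac34-O(\tau))\tau\eta_2\ge\tfrac14\hat\eta_3,\\
\hat\eta_2-\hat\eta_3&\ge(\tfrac14-O(\tau))\tau\eta_3\ge\tfrac18\tau\hat\eta_1,\\
\hat\eta_3-\tau\hat\eta_1&\ge(1-O(\tau))\tau^2\eta_1\ge\tfrac34\tau\hat\eta_2 .
\end{align*}
So \eqref{cone} persists, with the stronger middle inequality $\eta_2-\eta_3\ge\tau\eta_1/8$.

It remains to show that these inequalities force the next rung to be $t_1t_2$. From the third step on all terminals have degree $3$ in $D$. Hence $W_{ii}=1+3\tau^2+O(\tau^3)$, and $W_{ij}=\tau[t_i\sim t_j]+\tau^2c_{ij}+O(\tau^3)$ for $i\ne j$. Suppose that the rung is $t_it_3$, where $\{i,l\}=\{1,2\}$. Exchange the attachments of threads $l$ and $3$ to $Y$. This changes $\Phi$ by
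\[
2\eta_i(\eta_l-\eta_3)(\tau+O(\tau^2))+O(\tau^3\eta_1^2).
\]
The change is positive, because $\eta_i(\eta_l-\eta_3)\ge\eta_1(\eta_2-\eta_3)\ge\tau\eta_1^2/8$. Thus the rungs follow the stated cyclic pattern.
\end{proof}

\begin{lemma}\label{claws}
Among bipartite Kotzig graphs on $2\gamma+2=4g+2$ vertices, $\Phi$ is maximized only by $C_{\mathbb S_g}$.
\end{lemma}
\begin{proof}
The terminals lie in one class of the bipartition, and $|Y|\equiv1\pmod4$. For $i\ne j$ write $W_{ij}=\tau^2c_{ij}+\tau^4w_{ij}+O(\tau^6)$, where $w_{ij}$ counts the walks of length four from $t_i$ to $t_j$. Initially \eqref{split} is a constant, plus $2\tau^2$ times the number of common neighbors of $q$ and $q'$, plus $o(\tau^2)$. So the first piece is a square on $L_1L_2$.

From now on $\eta$ will be proportional to $(1,h,h)$, with $h=o(1)$ and $\tau^2=o(h)$, and $X$ will have a symmetry exchanging threads $2$ and $3$. After the first square, $L_0$ has weight $\omega$ and the other threads have weight $2\tau^2/(1-4\tau^2)$. So these conditions hold, and $h\le\tau-2\tau^2$.

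If $|Y|=5$, then $Y$ is $K_{2,3}$, which is a claw followed by $a^*$. Let $|Y|\ge9$. Let $z_1,z_2$ be the neighbors of $t_1$ in $Y$, and let $\theta$ count their common neighbors other than $t_1$. The number of closed walks of length four at $t_1$ is $\mathrm{const}+2\theta$. So \eqref{split} gives
\begin{multline}\label{second}
\Phi/\eta_1^2=\mathrm{const}+2h\tau^2(c_{12}+c_{13})+2h^2\tau^2c_{23}+2\tau^4\theta+2h\tau^4(w_{12}+w_{13})\\
+O(h^2\tau^4+\tau^6).
\end{multline}
Put $Z=\{t_1,t_2,t_3,z_1,z_2\}$. If $c_{12}+c_{13}\ge3$, then at most two edges leave $Y-Z$, which is impossible. The term in $c_{12}+c_{13}$ dominates \eqref{second}, so a maximizer has $c_{12}+c_{13}=2$. Up to symmetry, $Y$ begins with a square on threads $1,2$, or it begins with a claw, or else $z_1\sim t_2$ and $z_2\sim t_3$.

In the last case $\theta=c_{23}=0$. Otherwise some vertex $z\notin Z$ has two neighbors in $Z$, and then $Y-Z-z$ is cut off by three edges. Contracting its complement would give a bipartite Kotzig graph of order $|Y|-5\equiv0\pmod4$. Since a square has $\theta=1$, the last case is not optimal.

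We compare a square and a claw followed by the same graph $Y^+$, whose terminals are $T_1,T_2,T_3$. For the claw take $t_i\sim T_i$. For the square take $t_3=T_1$, $z_1\sim T_2$ and $z_2\sim T_3$. The pair $(\theta,c_{23})$ is $(1,0)$ for the square and $(0,1)$ for the claw. Let $c^+_{ij}$ count common neighbors of $T_i,T_j$ in $Y^+$, and let $d_1$ be the degree of $t_1$ in $D$. Walks of length four whose middle vertex is in $X$ contribute equally in both graphs. Omitting them, we count
\[
\begin{array}{lll}
\text{square:}& w_{12}=2d_1+8,& w_{13}=c^+_{12}+c^+_{13};\\
\text{claw:}& w_{12}=d_1+4+c^+_{12},& w_{13}=d_1+4+c^+_{13}.
\end{array}
\]
The sums agree. By \eqref{second}, the square exceeds the claw by
\[
\eta_1^2\left(2\tau^2(\tau^2-h^2)+O(h^2\tau^4+\tau^6)\right).
\]
So the next piece is a square if $h\le\tau-\tau^2$, and a claw if $h\ge\tau+\tau^2$.

The second piece is therefore a square on $L_0L_1$. After it, $L_2$ has weight between $h\eta_1$ and $(h+O(\tau^3))\eta_1$, and the other two threads have weight $\tau^2(1+h)(1+O(\tau^2))\eta_1$. Make $L_2$ the first thread. The new value of $h$ is at least $\tau+\tau^2$, and it is $O(\omega)$.

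A claw replaces $h$ by $(h+\tau^2)(1+O(\tau^2))$ and preserves the symmetry. This keeps $h\ge\tau+\tau^2$. Over at most $\gamma$ steps it also keeps $h=O(\omega+\gamma\tau^2)=o(1)$. Hence all remaining pieces are claws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Admissibility is Lemma \ref{exist}. Section \ref{fixed} treats $\gamma\in\{0,2,3,4\}$, and Lemma \ref{standard} treats $\gamma=1$. For $\gamma\ge5$, the graph $C_\Sigma$ fits $\Sigma$, so Lemmas \ref{standard}--\ref{claws} give $H=H_\Sigma$.
\end{proof}

\section{Embedded graphs of maximum spectral radius}\label{final}

Throughout this section $G$ has maximum spectral radius $\lambda$ among the $n$-vertex graphs that embed in $\Sigma$. Let $\bv$ be a nonnegative eigenvector for $\lambda$ with largest entry $\bv_u=1$, and let $w$ have the largest entry among the other vertices. We show that $u$ and $w$ miss few edges. We then add the missing edges on new handles, and find that they are worth more than the extra genus.

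Comparison with $K_{2,n-2}$ and the Euler bound give $2n-4\le\lambda^2=O(n)$. So we may take $\tau=1/\lambda$.

\begin{lemma}\label{two}
We have $\bv_w=1-o(1)$, and both $u$ and $w$ have degree $n-o(n)$.
\end{lemma}
\begin{proof}
Let $L=\{z:\bv_z>n^{-1/4}\}$. Since $\lambda\bv_z\le d_z$, we have $|L|=O(n^{3/4})$, and so $e(L)=o(n)$. Fix a vertex $z$, and for $t\in L$ let $m_t$ count the common neighbors of $z$ and $t$ outside $L$. Applying the eigenvector equation twice, and then the bipartite Euler bound, gives
\[
\lambda^2\bv_z\le\sum_{t\in L}m_t\bv_t+o(n),\qquad\sum_{t\in L}m_t\le2d_z+o(n).
\]
Hence $d_z\ge\bv_zn-o(n)$. For $z=u$ we have $m_u=d_u-o(n)$, so $2n-4\le d_u+\bv_wd_u+o(n)$. Thus $\bv_w=1-o(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=G-u-w$, and let $m=o(n)$ be the number of non-edges that meet $\{u,w\}$. Then $H$ is admissible for the surface $\Sigma'$ obtained by adding $m$ handles to $\Sigma$. Its Euler genus is $\gamma+2m=o(n)$, so our results apply to it.

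Put $\sigma=\bv_u+\bv_w$, and let $\mathbf g$ be the restriction of $\bv_u\one_{N(u)}+\bv_w\one_{N(w)}$ to $H$. On $H$ the eigenvector equals $\tau R\mathbf g$. The equations at $u$ and $w$ then give
\[
\lambda(\bv_u^2+\bv_w^2)-2[u\sim w]\bv_u\bv_w=\tau\,\mathbf g^tR\mathbf g .
\]
The left side is at least $(\lambda-1)\sigma^2/2+2[u\not\sim w]\bv_w$. Since $R$ is nonnegative, $\mathbf g\le\sigma\one$ and $\by\ge\one$, we have
\[
\mathbf g^tR\mathbf g\le\sigma\,\mathbf g^t\by\le\sigma^2F(H)-\sigma\,\one^t(\sigma\one-\mathbf g).
\]
Each missing edge from $\{u,w\}$ to $H$ adds at least $\bv_w$ to the last sum. Therefore
\[
F(H)\ge\tfrac12\lambda(\lambda-1)+\tfrac13m .
\]
On the other hand, $\lambda_1(K_2+H_\Sigma)\le\lambda$. Use the Rayleigh quotient with the vector equal to $1$ on the $K_2$ and to $2\tau\by$ on $H_\Sigma$, where $\by$ now belongs to $H_\Sigma$. This gives $F(H_\Sigma)\le\frac12\lambda(\lambda-1)$. So $F(H)\ge F(H_\Sigma)+m/3$.

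For every surface under consideration,
\begin{equation}\label{value}
F(H_\Sigma)=f(2\gamma+2)+O(\tau).
\end{equation}
This follows from \eqref{peak} when $\gamma\ge5$, and from \eqref{flat} when $\gamma\le4$. By \eqref{fprime}, $f'(d)=o(1)$ for $d=o(n)$. If $m\ge1$, then Theorem \ref{opt} for $\Sigma'$ gives
\[
F(H)\le F(H_{\Sigma'})\le F(H_\Sigma)+o(m),
\]
a contradiction. Hence $m=0$ and $G=K_2+H$, with $H$ admissible for $\Sigma$ and $F(H)\ge F(H_\Sigma)$. By Theorem \ref{opt}, $H=H_\Sigma$.
\end{proof}

We remark that the proof gives $\frac12\lambda(\lambda-1)=F(H_\Sigma)$. With \eqref{value} this yields $(\lambda^2-2n)(\lambda^2-2\gamma)=8\gamma^2+O(n^{3/2})$. So throughout the range of Theorem \ref{main},
\[
\lambda=\sqrt{n+\gamma+\sqrt{(n-\gamma)^2+8\gamma^2}}+O(1).
\]
When $\gamma/n$ is a small positive constant, this improves the leading term of the bound of Ellingham and Zha.

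\end{document}
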